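# AN ON-SHELL REALIZATION OF HOLOGRAPHIC REDUCTION ON $AdS_m\times S^n$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Using the decomposition of Cho, Soh, Park and Yoon, we determine when gravity on $AdS_m\times S^n$, $m\ge3$, reduces to an $m$-dimensional Yang-Mills theory with a charged sigma model at the level of the field equations. For gravity coupled to one $n$-form and arbitrary scalars, at most $n(n+1)/2$ gauge fields survive. Keeping those of $SO(n+1)$ forces the tuning $r^2/L^2=(n-1)(n-3)/(2m-2)$ of the sphere and AdS radii. We construct a reduction with this tuning for every $n\ge4$. It is unconditional for $m=3$. For $m\ge4$ it requires $F^{[ij}\wedge F^{kl]}=0$, and we prove that some constraint is unavoidable. The case $(m,n)=(3,7)$ gives an $SO(8)$ truncation of the non-supersymmetric orientifolds and an inhomogeneous $AdS_3$ vacuum in closed form.

&nbsp;

Many uses of the AdS/CFT correspondence [1] rely on an $m$-dimensional gauge theory whose solutions also solve a theory on $AdS_m\times S^n$. Cho, Soh, Park and Yoon [2] rewrote $(m+n)$-dimensional gravity as a gauge theory of the diffeomorphisms of the fibre. Castro [3] froze the two metrics to those of $AdS_m$ and $S^n$ and tuned the radii until their scalar curvatures cancel. This leaves the action of a Yang-Mills-like theory and a charged sigma model, up to boundary terms. However, the Einstein equations of the frozen metrics are lost, and the background itself does not solve them.

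Reductions that respect all the field equations and keep $SO(n+1)$ are rare. For a single form field and a dilaton they were listed by Cvetič, Lü and Pope [4]. The only entries of that list with an $AdS_m\times S^n$ vacuum are the supergravity cases $(4,7),(5,5),(7,4)$, to which massive IIA adds $(4,6)$ [5]. Ciceri and Samtleben [6] treated $m=2$, where a cosmological term allows $AdS_2\times S^n$ for $n>3$. Here we treat all $m\ge3$, $n\ge2$, and prove a converse that allows arbitrary scalar couplings and potentials. Throughout,

$$w=n-3,\qquad \zeta=4-(m-3)(n-3).\tag{1}$$

We need the decomposition of [2] for the Ricci tensor. Let

$$G=g_{\mu\nu}(x)dx^\mu dx^\nu+h_{ab}(x,y)Dy^aDy^b,\qquad Dy^a=dy^a+A^a_\mu(x,y)dx^\mu .\tag{2}$$

An orthonormal vertical coframe obeys $d\theta^a=\mathcal F^a+k_{ab}\wedge\theta^b$ up to metric connection terms. Here $\mathcal F^a$ is the field strength of $A^a$ and $k_\mu=\frac12h^{-1}(\partial_\mu-\mathcal L_{A_\mu})h$. Let $D_\mu$ be the horizontal metric connection. For a function $\Phi$, put $j_\mu=D_\mu\Phi+\operatorname{tr}k_\mu$ and $R^\Phi_{MN}=R_{MN}(G)-\nabla_M\nabla_N\Phi$. The standard submersion formulas [7] give

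$$\begin{aligned}
R^\Phi_{\mu\nu}&=R_{\mu\nu}(g)-D_{(\mu}j_{\nu)}-\operatorname{tr}k_\mu k_\nu-\tfrac12\mathcal F_{\mu\rho a}\mathcal F_\nu{}^\rho{}_a,\\
R^\Phi_{ab}&=R_{ab}(h)-\nabla^h_a\nabla^h_b\Phi-(D^\mu+j^\mu)k_{\mu ab}+\tfrac14\mathcal F_a\cdot\mathcal F_b,\\
R^\Phi_{\mu a}&=(\nabla^h_b+\partial_b\Phi)k_{\mu ab}-\partial_aj_\mu+\tfrac12\big[(D^\nu+j^\nu)\mathcal F_{\mu\nu a}+k^\nu_{ab}\mathcal F_{\mu\nu b}\big].
\end{aligned}\tag{3}$$

A dot between spacetime tensors contracts all spacetime indices. Norms of $p$-forms include $1/p!$.

The theory we reduce contains a scalar $u$ and a closed $n$-form $H$:

$$I=\int\!\sqrt{-G}\,e^{\Phi}\Big[R+(\partial\Phi)^2+\tfrac w4(\partial u)^2-\tfrac12|\Psi|^2-2\Lambda\Big],\qquad \Phi=\tfrac{n-1}2u,\quad \Psi=e^{-wu/2}H.\tag{4}$$

In the Einstein frame $\hat G=e^{2\Phi/(m+n-2)}G$ its Lagrangian is

$$\hat R-\frac{\zeta\,(\partial u)^2}{4(m+n-2)}-\tfrac12e^{\zeta u/(m+n-2)}|H|^2-2\Lambda e^{-(n-1)u/(m+n-2)}.\tag{5}$$

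The $m$-dimensional fields are $g$, an $so(n+1)$ connection $A$ with curvature $F$, a scalar $\sigma$, and a positive symmetric matrix $T$ with $\det T=e^{w\sigma}$. Let $y\in\mathbb R^{n+1}$ be a unit vector, $\eta=dy+Ay$ and $\Delta=y^TTy$. The ansatz, whose form is that of [4,8], is

$$G=g+\Delta^{-1}\eta^TT^{-1}\eta,\qquad e^u=e^\sigma\Delta .\tag{6}$$

To specify $H$, write $T=VV^T$ with $\det V>0$, and set

$$V^{-1}DV=P+Q,\quad t=V^TV,\quad f=V^{-1}FV^{-T},\quad \theta=\frac{V^{-1}\eta}{\sqrt\Delta},\quad e_0=\frac{V^Ty}{\sqrt\Delta},$$

with $P$ symmetric and $Q$ antisymmetric. Complete $e_0$ to an oriented orthonormal frame $(e_0,e_a)$. Then $\theta=\theta^ae_a$, and the $\theta^a$ are a coframe for $h$, with volume form $\mathrm{vol}$ and contractions $\iota_a$. We name the blocks

$$t_0=t_{00},\quad s_a=t_{0a},\quad S=(t_{ab}),\quad P_0=P_{00},\quad p_a=P_{0a},\quad P_\parallel=(P_{ab}),$$

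and put $W=\operatorname{tr}S-t_0$. The form field is

$$\Psi=W\,\mathrm{vol}+2p_a\wedge\iota_a\mathrm{vol}-\tfrac12f_{ab}\wedge\iota_a\iota_b\mathrm{vol}.\tag{7}$$

The reduced action will be

$$\begin{aligned}I_m=\int\!\sqrt{-g}\,e^\sigma\Big[&R+\tfrac{n+1}4(\partial\sigma)^2-\tfrac14\operatorname{tr}(T^{-1}D_\mu T\,T^{-1}D^\mu T)\\&+\tfrac18\operatorname{tr}(T^{-1}F_{\mu\nu}T^{-1}F^{\mu\nu})-\operatorname{tr}T^2+\tfrac12(\operatorname{tr}T)^2-2\Lambda\Big].\end{aligned}\tag{8}$$

**Theorem 1.** *For the ansatz (6), (7) and any $\Lambda$:*

*(a) $dH=0$ if and only if $F^{[ij}\wedge F^{kl]}=0$. This is automatic when $m=3$ or $n=2$.*

*(b) When $dH=0$, all the field equations of (4) hold if and only if those of (8) hold.*

*(c) Off shell, $I=\mathrm{Vol}(S^n)\,I_m$ up to boundary terms.*

To prove this, we first put both sets of equations in a common form. Define

$$E_{MN}=R^\Phi_{MN}+\tfrac w4\partial_Mu\,\partial_Nu-\tfrac12\Psi^2_{MN},\qquad U=e^{-\Phi}\nabla^M(e^\Phi\partial_Mu)-|\Psi|^2,$$

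where $\Psi^2_{MN}=\langle\iota_M\Psi,\iota_N\Psi\rangle$. Up to a divergence, the Lagrangian of (4) is $e^\Phi\mathcal R$ with $\mathcal R=\operatorname{tr}E-\frac{n-1}2U-2\Lambda$. Varying $G$ and $u$ gives $E=\frac12\mathcal RG$ and $(n-1)\mathcal R=wU$. Since $(n-1)^2-w(m+n-2)=\zeta$, the field equations say that, for some function $\kappa$,

$$E_{MN}=-\tfrac w2\kappa\,G_{MN},\qquad U=-(n-1)\kappa,\qquad d(e^u{*\Psi})=0,\qquad \zeta\kappa=4\Lambda .\tag{9}$$

In $m$ dimensions, let $\mathcal D=\nabla+Q$, $\hat D=e^{-\sigma}\mathcal De^\sigma$ and $\hat\Box\sigma=\Box\sigma+(\partial\sigma)^2$. Put $M=2t^2-t\operatorname{tr}t$ and $N_{ij}=f_{ik}\cdot f_{jk}$, and define

$$\begin{aligned}
\mathcal E_{\mu\nu}&=R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma+\tfrac w4\partial_\mu\sigma\partial_\nu\sigma-\operatorname{tr}P_\mu P_\nu-\tfrac14f_{\mu\rho ij}f_\nu{}^\rho{}_{ij},\\
B&=\hat D^\mu P_\mu-M+\tfrac14N,\\
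\mathcal Y_\mu&=\hat D^\nu f_{\mu\nu}-\{P^\nu,f_{\mu\nu}\}+2[P_\mu,t].
\end{aligned}\tag{10}$$

Note that $\operatorname{tr}P=\frac w2d\sigma$. Up to a divergence, the Lagrangian of (8) is $e^\sigma\mathcal R_m$ with

$$\mathcal R_m=\operatorname{tr}\mathcal E+\tfrac12\operatorname{tr}B-\tfrac{n+1}4\hat\Box\sigma-2\Lambda .$$

Varying $g$ and $A$ gives $\mathcal E=\frac12\mathcal R_mg$ and $\mathcal Y=0$. Varying $\delta V=V\Xi$, with $\Xi$ symmetric and $\operatorname{tr}\Xi=\frac w2\delta\sigma$, gives

$$2\operatorname{tr}(\Xi B)+(\mathcal R_m-\tfrac w2\hat\Box\sigma)\,\delta\sigma=0 .$$

So the field equations say that, for some function $\kappa(x)$,

$$\mathcal E_{\mu\nu}=-\tfrac w2\kappa\,g_{\mu\nu},\qquad B=(\kappa+\tfrac12\hat\Box\sigma)\mathbf 1,\qquad \mathcal Y_\mu=0,\qquad\zeta\kappa=4\Lambda .\tag{11}$$

Parts (b) and (c) will follow from five off-shell identities:

$$\begin{aligned}
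E_{\mu\nu}&=\mathcal E_{\mu\nu},\qquad\qquad E_{\mu a}=\tfrac12(\mathcal Y_\mu)_{a0},\\
E_{ab}&=B_{ab}+\delta_{ab}\big(B_{00}-\tfrac12\operatorname{tr}B+\tfrac w4\hat\Box\sigma\big),\\
U&=\tfrac{n-1}2\hat\Box\sigma-\operatorname{tr}B+2B_{00},\\
d(e^u{*\Psi})&=e^u\big[2B_{a0}\,\theta^a\wedge\mathrm{vol}_g+\tfrac12\theta^a\wedge\theta^b\wedge{*\mathcal Y_{ab}}\big].
\end{aligned}\tag{12}$$

Indeed, (11) implies (9) by substitution. Conversely, $e_0$ takes every direction as $y$ moves over the sphere. Hence $B_{a0}=0$ makes $B$ a multiple of $\mathbf 1$, and $\mathcal Y_{a0}=0$ makes $\mathcal Y$ vanish. The rest of (11) then follows. The identities also give $\mathcal R=\mathcal R_m$, and $e^\Phi\mathrm{vol}$ is $e^\sigma$ times the round volume form, which proves (c).

We now derive (12). Differentiating $V^Ty$ and $V^{-1}\eta$, with $D\eta=Fy$, gives

$$\tfrac12d\log\Delta=P_0+s_a\theta^a,\qquad\mathcal De_0=(p_a+S_{ab}\theta^b)e_a,\qquad\mathcal D\theta=-(P+\tfrac12d\log\Delta)\wedge\theta+fe_0 .\tag{13}$$

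From these we read off

$$k=-P_\parallel-P_0\mathbf 1,\quad\mathcal F_a=f_{a0},\quad D_\mu u=\partial_\mu\sigma+2P_{\mu0},\quad\partial_au=2s_a,\quad j_\mu=\partial_\mu\sigma .\tag{14}$$

Here $P_{\mu 0}$ denotes the $\mu$ component of $P_0$. Let $\nabla_a$ be the vertical derivative $\mathcal D_a$ projected on $e_0^\perp$. The blocks of any symmetric matrix $C(x)$ obey

$$\nabla_cC_{00}=2S_{cb}C_{0b},\quad\nabla_cC_{0a}=S_{cb}C_{ba}-S_{ca}C_{00},\quad\nabla_cC_{ab}=-S_{ca}C_{0b}-S_{cb}C_{0a}.\tag{15}$$

In horizontal directions the same terms, with $S_{cb}$ replaced by $p_{\mu b}$, are added to the blocks of $\mathcal D_\mu C$. In particular $\nabla s=S^2-t_0S$.

By (13), the Levi-Civita connection of $h$ is $\nabla^h_cv_a=\nabla_cv_a-\delta_{ca}s_bv_b+v_cs_a$. Since $\partial_a\Phi=(n-1)s_a$,

$$(\nabla^h_a+\partial_a\Phi)v_a=\nabla_av_a,\qquad(\nabla^h_b+\partial_b\Phi)k_{ab}=\nabla_bk_{ab}+s_a\operatorname{tr}k-k_{ab}s_b .\tag{16}$$

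The metric $\Delta h$ is that of the ellipsoid $V^{-1}S^n$. By the Gauss equation its Ricci tensor is $S\operatorname{tr}S-S^2$ in the frame $\theta^a$. The conformal change to $h$ gives

$$\begin{aligned}\mathrm{Ric}(h)&=S\operatorname{tr}S-S^2+(n-2)\nabla s+\big(\operatorname{tr}\nabla s-(n-1)|s|^2\big)\mathbf 1,\\ \nabla^h\nabla^h\Phi&=(n-1)\big(\nabla s+ss^T-|s|^2\mathbf 1\big).\end{aligned}\tag{17}$$

Finally, (7) gives

$$\begin{aligned}
|\Psi|^2&=W^2+4p_a\cdot p_a+\tfrac14f_{ab}\cdot f_{ab},&\Psi^2_{\mu\nu}&=4p_{\mu a}p_{\nu a}+\tfrac12f_{\mu\rho ab}f_\nu{}^\rho{}_{ab},\\
\Psi^2_{ab}&=\delta_{ab}|\Psi|^2-4p_a\cdot p_b-\tfrac12f_{ac}\cdot f_{bc},&\Psi^2_{\mu a}&=2Wp_{\mu a}+2f_{\mu\nu ab}p^\nu_b .
\end{aligned}\tag{18}$$

We insert these in (3), one component at a time. In $E_{\mu\nu}$ the scalar terms are

$$-\operatorname{tr}k_\mu k_\nu+\tfrac w4D_\mu uD_\nu u-2p_{\mu a}p_{\nu a}=-\operatorname{tr}P_\mu P_\nu+\tfrac w4\partial_\mu\sigma\partial_\nu\sigma .$$

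The gauge terms combine as $\frac12f_{a0}f_{a0}+\frac14f_{ab}f_{ab}=\frac14f_{ij}f_{ij}$. This is the first identity.

For $E_{\mu a}$, equations (15) and (16) give

$$(\nabla^h_b+\partial_b\Phi)k_{ab}=\big[(\operatorname{tr}S-S)p+P_\parallel s-\big(\tfrac w2d\sigma+(n-2)P_0\big)s\big]_a .$$

Adding $\frac w2(d\sigma+2P_0)s-Wp$ leaves $t_0p-Sp+P_\parallel s-P_0s$, whose components are $[P,t]_{a0}$. The gauge terms are

$$\tfrac12\big[(\hat D^\nu f_{\mu\nu})_{a0}+f_{\mu\nu ab}p_b^\nu+k^\nu_{ab}f_{\mu\nu b0}\big]-f_{\mu\nu ab}p^\nu_b=\tfrac12\big(\hat D^\nu f_{\mu\nu}-\{P^\nu,f_{\mu\nu}\}\big)_{a0}.$$

The sum is $\frac12(\mathcal Y_\mu)_{a0}$.

For $E_{ab}$ and $U$ we use

$$\operatorname{tr}M-2M_{00}=2\operatorname{tr}S^2-(\operatorname{tr}S)^2-t_0^2,\qquad\operatorname{tr}N-2N_{00}=f_{ab}\cdot f_{ab}.$$

By (17), the terms of $E_{ab}$ without spacetime indices are

$$R_{ab}(h)-\nabla^h_a\nabla^h_b\Phi+ws_as_b-\tfrac12W^2\delta_{ab}=-M_{ab}+\big(\tfrac12\operatorname{tr}M-M_{00}\big)\delta_{ab}.$$

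Next,

$$-(D^\mu+j^\mu)k_{\mu ab}=(\hat D\cdot P)_{ab}-2p_a\cdot p_b+\delta_{ab}\big[(\hat D\cdot P)_{00}+2p_c\cdot p_c\big],$$

and the $p$ terms cancel against those of $-\frac12\Psi^2_{ab}$. The gauge terms sum to $\frac14N_{ab}+\delta_{ab}(\frac14N_{00}-\frac18\operatorname{tr}N)$. With $\operatorname{tr}B=\frac w2\hat\Box\sigma-\operatorname{tr}M+\frac14\operatorname{tr}N$, this is the third identity. Likewise

$$e^{-\Phi}\nabla^M(e^\Phi\partial_Mu)=\hat\Box\sigma+2(\hat D\cdot P)_{00}+4p_a\cdot p_a+2\operatorname{tr}S^2-2t_0\operatorname{tr}S,$$

and subtracting $|\Psi|^2$ gives the fourth.

For the fifth, take the convention $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,\mathrm{vol}\wedge\mathrm{vol}_g$. Put $\mathcal J=e^\sigma T^{-1}DT$, $\mathcal K=e^\sigma T^{-1}FT^{-1}$ and $\mathcal N=e^\sigma(2T^2-T\operatorname{tr}T)$. Then

$$e^u{*\Psi}=-(y^T\mathcal Ny)\,\mathrm{vol}_g-\eta^i\wedge{*\mathcal J_{ij}}\,y^j+\tfrac12\eta^i\wedge\eta^j\wedge{*\mathcal K_{ij}},$$

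with $m$-dimensional stars on the right. Its exterior derivative is

$$\eta^i\wedge\mathrm{vol}_g\,\big[(D\cdot\mathcal J-2\mathcal N+\tfrac12\mathcal K^T\!\cdot F)y\big]_i+\tfrac12\eta^i\wedge\eta^j\wedge*\big[(D^\nu\mathcal K_{\mu\nu}+\mathcal J_\mu-\mathcal J_\mu^T)dx^\mu\big]_{ij}.$$

The matrices in round brackets equal $2e^\sigma V^{-T}BV^T$ and $e^\sigma V^{-T}\mathcal Y_\mu V^{-1}$. This completes the proof of (12).

It remains to prove (a), for which we use Berezin integrals as in [9]. Treat vectors of $\mathbb R^{n+1}$ as odd generators that anticommute with one-forms, and let $\int_B$ extract the top coefficient. Then $y$ and $X=Ty/\Delta$ are odd, while $\eta$ and the bivector $\mathbb F$ with components $F^{ij}$ are even. If $\iota$ is contraction with $y$, then

$$\iota y=\iota X=1,\qquad\iota\eta=0,\qquad D\eta=-\iota\mathbb F,\qquad D\mathbb F=0,\qquad\textstyle\int_B\iota(\cdots)=0 .$$

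These rules give

$$d\!\int_B ye^\eta=\int_B\mathbb Fe^\eta,\qquad d\!\int_By\mathbb Fe^\eta=(n-1)\!\int_B\mathbb Fe^\eta+\tfrac12\!\int_B\mathbb F^2e^\eta .$$

Hence $\Omega=\int_B\big((n-1)y-y\mathbb F\big)e^\eta$ satisfies $d\Omega=-\frac12\int_B\mathbb F^2e^\eta$.

Now expand $d\int_BXye^\eta=\int_B\big[(DX)y-X\eta+XyD\eta\big]e^\eta$. The last two terms are $-n\int_Bye^\eta$ and $\int_B(y-X)\mathbb Fe^\eta$. The vertical part of $DX$ is $(T/\Delta-2XX^T)\eta$, and this matrix has trace $1+W/\Delta$ on $y^\perp$. The horizontal part is $2Vp/\sqrt\Delta$, with $p=p_ae_a$, and is orthogonal to $y$. Therefore

$$\Omega+d\!\int_BXye^\eta=\int_BX\Big[\frac W\Delta+\frac{2Vp}{\sqrt\Delta}-\mathbb F\Big]e^\eta=\det V\,\Delta^{w/2}\,\Psi=H.\tag{19}$$

The second step uses $X=Ve_0/\sqrt\Delta$ and $\eta=\sqrt\Delta\,V\theta$. It also uses that $\int_Be_0e^\theta$, $\int_Be_0e_ae^\theta$ and $\int_Be_0e_ae_be^\theta$ equal $\mathrm{vol}$, $-\iota_a\mathrm{vol}$ and $\iota_a\iota_b\mathrm{vol}$.

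So $dH=-\frac12\int_B\mathbb F^2e^\eta$. This vanishes for all $y$ exactly when $\mathbb F^2=0$, and Theorem 1 is proved.

The vacua follow from (11). For $A=0$ and constant $T,\sigma$, the equations are

$$2t^2-t\operatorname{tr}t+\kappa=0,\qquad R_{\mu\nu}=-\tfrac w2\kappa\,g_{\mu\nu}.$$

Let $n\ge4$ and $\kappa>0$, so that $\Lambda$ has the sign of $\zeta$. The solution $T=r^{-1}\mathbf 1$, with $\kappa=(n-1)/r^2$, is $AdS_m\times S^n$ with

$$\boxed{\ \frac{r^2}{L^2}=\frac{(n-1)(n-3)}{2(m-1)}\ }\tag{20}$$

This gives the familiar ratios $L/r=\frac12,1,2$ for $(4,7),(5,5),(7,4)$. It agrees with the tuning of [3] exactly when $(m-2)(n-3)=6$, which includes $m=n=5$.

There is exactly one other constant $T$, up to rotation. Distinct eigenvalues $t_1,t_2$, of multiplicities $n_1\le n_2$, must satisfy $t_1+t_2=\frac12\operatorname{tr}t$. This reads $(n_1-2)t_1+(n_2-2)t_2=0$, which forces $n_1=1$. So

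$$T=\lambda\operatorname{diag}(n-2,1,\dots,1),\qquad\kappa=2(n-2)\lambda^2 .\tag{21}$$

For $(m,n)=(3,7)$, set $u=-2\phi$ in (5). The result is

$$\hat R-\tfrac12(\partial\phi)^2-\tfrac12e^{-\phi}|H_7|^2-2\Lambda e^{3\phi/2}.$$

This is the metric, dilaton and dualized three-form sector of the $USp(32)$ and $U(32)$ orientifolds, including the tadpole potential [10]. Theorem 1 reduces it, with no constraint, to an $SO(8)$ gauge theory in three dimensions. Equation (20) reproduces the known $AdS_3\times S^7$ vacuum, with $r^2=6L^2$. Equation (21) gives a smooth $SO(7)$-invariant vacuum,

$$d\hat s^2\propto\varpi^{3/4}\Big[ds^2_{AdS_3}+2\,d\vartheta^2+\frac{10\sin^2\vartheta}{\varpi}\,d\Omega_6^2\Big],\qquad e^{\phi}\propto\varpi^{-1/2},\qquad\varpi=1+4\cos^2\vartheta,\tag{22}$$

where $AdS_3$ has unit radius. Any other nonzero flux is reached by shifting $u$ and rescaling $H$ at fixed $\Psi$.

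We turn to the converse. Consider any $(m+n)$-dimensional Lagrangian

$$\hat R-\tfrac12q_{AB}(\chi)\,\partial\chi^A\!\cdot\partial\chi^B-\tfrac12Z(\chi)|H|^2-\mathcal V(\chi),\qquad Z>0,\quad dH=0,\tag{23}$$

in which $\chi$ or $H$ may be absent, and any $m$-dimensional Lagrangian

$$R-\tfrac12\mathcal G_{\alpha\beta}(z)Dz^\alpha\!\cdot Dz^\beta-\tfrac14\mathcal M_{IJ}(z)F^I\!\cdot F^J-\mathcal V_m(z),\tag{24}$$

with $\mathcal G$ invertible and $\mathcal M$ positive definite. A *reduction* is a gauge-covariant substitution of the following kind.

- The metric is $\hat G=e^{2\Phi/(m+n-2)}G$, with $G$ as in (2) and $A^a=A^I(x)K_I^a(y)$.
- $\Phi$, $h$ and $\chi$ are functions of $(z(x),y)$.
- $H$ is a polynomial in the forms $Dy^a$, $Dz^\alpha$, $F^I$, with coefficients depending on $(z,y)$.

It is *exact* if the equations of (24) at a point $x$ imply all the equations of (23) on the fibre over $x$. It is *conditionally exact* if this is required only when every $F^I\wedge F^J$ vanishes at $x$. It is *spherical* if the $K_I$ are the rotations of $S^n$ and $\mathcal V_m$ has an $SO(n+1)$-invariant critical point $z_0$. At $z_0$, covariance makes $h$ round, of some radius $r$, makes $\Phi$ and $\chi$ constant, and gives $H=b\,\mathrm{vol}$.

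The reductions of Theorem 1 have this form after passing to the Einstein frames. For $\zeta=\Lambda=0$, the scalars $u$ and $\sigma$ then drop out.

**Theorem 2.** *Let a reduction be conditionally exact.*

*(i) It has at most $n(n+1)/2$ gauge fields, and at most $n$ if $H$ is absent.*

*(ii) If it is spherical, its vacuum has $R_{\mu\nu}=-\frac{(n-1)(n-3)}{2r^2}g_{\mu\nu}$. So the vacuum is AdS only for $n\ge4$, and then (20) holds.*

*(iii) If it is spherical and $q_{AB}\ge0$, then $\zeta\ge0$.*

*(iv) If it is spherical and exact, then $m=3$ or $n=2$.*

For the proof, absorb a power of $e^\Phi$ into $Z$. The Einstein equation of (23) then implies

$$R^\Phi_{MN}+\frac{\partial_M\Phi\,\partial_N\Phi}{m+n-2}-\tfrac12q(\partial_M\chi,\partial_N\chi)-\tfrac12ZH^2_{MN}\ \propto\ G_{MN}.\tag{25}$$

At one point we may choose $z$, $Dz$, $F$ and the traceless part of $D_{(\mu}D_{\nu)}z$ freely. The equations of (24) then fix $R_{\mu\nu}$, $\Box z$ and $D^\nu F_{\mu\nu}$. We work in an orthonormal frame and contract (25) twice with the null vector $\ell=\partial_0+\partial_1$, which removes its right side.

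By covariance $j_\mu=j_\alpha(z,y)D_\mu z^\alpha$. With $Dz=F=0$, the contracted equation is $j_\alpha D_\ell D_\ell z^\alpha=0$. Hence $j_\mu$ vanishes identically.

Next take $Dz=0$ and $F^I=\epsilon\,\xi^I\omega$, with $\omega=dx^1\wedge dx^2$. Apart from its vertical part, $H$ equals $\epsilon\,\omega\wedge\beta_\xi$, where $\beta_\xi$ is a vertical $(n-2)$-form linear in $\xi$. The contracted equation becomes

$$\mathcal M(\xi,\xi)=|K_\xi|^2+Z|\beta_\xi|^2\quad\text{at every }y.\tag{26}$$

So $\xi\mapsto(K_\xi(y),\beta_\xi(y))$ is injective into a space of dimension $n+\binom n2$, or of dimension $n$ if $H$ is absent. This proves (i). The argument applies to infinite-dimensional gauge algebras too, so it excludes an exact reduction of this type that keeps all of $\mathrm{Diff}(S^n)$.

For (ii), put $z=z_0$, and identify $K_\xi$ with its dual one-form. To first order in $\epsilon$, the Bianchi identity and the form equation give

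$$d\beta_\xi=\pm b\,\iota_{K_\xi}\mathrm{vol},\qquad d{*\beta_\xi}=0\qquad\text{on }S^n .$$

There are no harmonic $(n-2)$-forms for $n\ge3$, and for $n=2$ covariance excludes constants. Since $d^\dagger dK_\xi=2(n-1)K_\xi/r^2$, we obtain

$$\beta_\xi=\pm\frac{b\,r^2}{2(n-1)}{*dK_\xi}.$$

In a frame with $e_0=y$, the right side of (26) is then

$$r^2\Big[\xi_{a0}\xi_{a0}+\frac{Zb^2r^2}{(n-1)^2}\,\tfrac12\xi_{ab}\xi_{ab}\Big].$$

The sum $\xi_{a0}\xi_{a0}+\frac12\xi_{ab}\xi_{ab}$ is independent of $y$, but for a rotation in one plane its first term is not. Hence $Zb^2=(n-1)^2/r^2$. In the vacuum, (25) says that the Ricci eigenvalue of the sphere exceeds that of spacetime by $\frac12Zb^2$. The latter is therefore $\frac{n-1}{r^2}-\frac{(n-1)^2}{2r^2}$, which proves (ii).

For (iii) we may assume $n\ge4$ and scale $r$ to $1$. With the same data, the vertical part of (25) gives

$$D^\mu k_{\mu ab}=\tfrac12\epsilon^2(\xi\xi^T)_{ab}\quad\text{modulo }\delta_{ab}.$$

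The left side is linear in $\Box z$, which is an equivariant quadratic function of $\xi$. The traceless parts of the matrices $\xi\xi^T$ span all symmetric traceless matrices $\tau$. So there is an equivariant linear map $\tau\mapsto\delta z(\tau)$ along which $\frac12\delta h_{ab}=-\tau_{ab}$ modulo $\delta_{ab}$.

Now take $F=0$ and $Dz=\delta z(\tau)\,dx^1$, and write $Y=\tau_{00}$. Invariance under the stabilizer $SO(n)$ of $y$ forces

$$k_{1ab}=-\tau_{ab}+\alpha Y\delta_{ab},\qquad D_1\chi=vY,\qquad\sqrt Z\,(H-b\,\mathrm{vol})=\rho\,\tau_{0a}\,dx^1\wedge\iota_a\mathrm{vol},$$

with constant $\alpha,v,\rho$. Also $j=0$ gives $D_1\Phi=-(1+n\alpha)Y$. The contracted equation reads

$$\tfrac12\mathcal G(\delta z,\delta z)=\tau_{ab}\tau_{ab}+\tfrac12\rho^2\tau_{0a}\tau_{0a}+\Big[2\alpha+n\alpha^2-\frac{(1+n\alpha)^2}{m+n-2}+\tfrac12q(v,v)\Big]Y^2 .$$

The left side is invariant, so it is a multiple of $\operatorname{tr}\tau^2=\tau_{ab}\tau_{ab}+2\tau_{0a}\tau_{0a}+Y^2$. Thus $\rho=\pm2$ and the bracket equals $1$.

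By (15) with $S=\mathbf 1$, the mixed part of (25) is $n+1+2\alpha=\pm(n-1)$. So $\alpha=-1$ or $\alpha=-n$. The second choice gives

$$\tfrac12q(v,v)=1+2n-n^3+\frac{(n^2-1)^2}{m+n-2}\le2+n-n^2<0,$$

which is excluded. The first gives $\frac12q(v,v)=\zeta/(m+n-2)$, and this proves (iii).

For (iv), suppose $m\ge4$ and $n\ge3$. Take $z=z_0$, $Dz=0$, $\omega=dx^0\wedge dx^1+dx^2\wedge dx^3$, and $\xi$ of rank four. Then

$$H=b\,\mathrm{vol}+\epsilon\,\omega\wedge\beta_\xi+\epsilon^2H',\qquad H'=\omega\wedge\omega\wedge\beta',$$

with $\beta'$ a vertical $(n-4)$-form. The part of $dH=0$ with four spacetime legs says that $d\beta'$ is a nonzero multiple of $*(K_\xi\wedge dK_\xi)$, which does not vanish identically.

For $n=3$ there is no $\beta'$, and this is already a contradiction. For $n\ge4$ it shows that $|H'|^2\ne0$ somewhere. The curvature is at most quadratic in $\epsilon$. But the source in the $11$ component of the Einstein equation contains

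$$\tfrac12Z\epsilon^4\Big(1-\frac{n-1}{m+n-2}\Big)|H'|^2\neq0 ,$$

which nothing can cancel. Theorem 2 is proved.

Several special cases of these results were known. At $\Lambda=0$, the cases $m=3$ and $n=2$ of Theorem 1 are the $S^{D-3}$ and $S^2$ reductions of [4], where the Einstein equation was not examined in detail. The sector with $\Lambda=0$, $A=0$ and diagonal $T$ was proved consistent in [8], and the scalar ansatz has an explanation in generalized geometry [11]. The case $n=2$ also follows from pure gravity on $S^3$ [12]. At $(4,6)$, (5) is the four-form and Romans mass sector of the theory reduced in [5].

The bound $\zeta\ge0$ and the failure of pure gravity were argued in [4], for exponential couplings and no potential, from the symmetries of torus reductions. Theorem 2 derives them from the field equations for arbitrary $q$, $Z$ and $\mathcal V$. Rewritings that keep every Kaluza-Klein mode [13] are not restricted by Theorem 2, because their $m$-dimensional metric depends on $y$.

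To our knowledge, the $AdS_3\times S^n$ family, the orientifold truncation and Theorem 2 in this generality are new. So is the vacuum (22); the orientifold vacua of [10,14] have constant dilaton.

The results have limits. For $m\ge4$ and $n\ge3$, Theorem 1 lifts only solutions with $F^{[ij}\wedge F^{kl]}=0$, although these include all purely electric ones. For $\zeta<0$ the scalar in (5) has the wrong kinetic sign, as (iii) requires. Theorem 2 does not cover Chern-Simons terms, self-duality conditions, Hodge stars in the ansatz or extra $m$-dimensional tensor fields, and the supergravity reductions use these to escape (iv).

We claim neither a boundary dual nor stability of the vacua. Linearizing (11) about the round vacuum gives $(\text{mass})^2L^2=-4(m-1)/(n-1)$ for the traceless part of $T$. At $(3,7)$ this is below the Breitenlohner-Freedman bound $-1$, in agreement with the instability of the degree-two harmonics found in [10].

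In conclusion, among the theories (23) with $q\ge0$ and $m\ge3$, an exact spherical reduction around $AdS_m\times S^n$ exists if and only if $m=3$ and $n\ge4$. A conditionally exact one exists in precisely eight further cases:

$$(m,n)=(4,4),\ (4,5),\ (4,6),\ (4,7),\ (5,4),\ (5,5),\ (6,4),\ (7,4).$$

In every case the radii obey (20), and the number of gauge fields is the largest possible.

**Acknowledgements**

The ansatz is due to Cvetič, Lü and Pope [4,8]. The idea of adding a cosmological term to obtain round AdS vacua for all $n>3$ is due, for $m=2$, to Ciceri and Samtleben [6]. Equation (26) extends the Killing vector test of [15].

**References**

1- J. Maldacena: Adv. Theor. Math. Phys. **2** (1998) 231, hep-th/9711200.

2- Y. Cho, K. Soh, Q. Park, J. Yoon: Phys. Lett. **B 286** (1992) 251.

3- C. Castro: "A New Realization of Holography", arXiv preprint, July 2002.

4- M. Cvetič, H. Lü, C. Pope: "Consistent Kaluza-Klein Sphere Reductions", hep-th/0003286.

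5- A. Guarino, O. Varela: "Consistent N=8 truncation of massive IIA on $S^6$", arXiv:1509.02526.

6- F. Ciceri, H. Samtleben: "Consistent sphere reductions of gravity to two dimensions", arXiv:2309.10073.

7- A. Besse: *Einstein Manifolds*, Springer (1987), Chapter 9.

8- M. Cvetič, H. Lü, C. Pope: "Consistent Sphere Reductions and Universality of the Coulomb Branch in the Domain-Wall/QFT Correspondence", hep-th/0004201.

9- V. Mathai, D. Quillen: Topology **25** (1986) 85.

10- I. Basile, J. Mourad, A. Sagnotti: "On Classical Stability with Broken Supersymmetry", arXiv:1811.11448. The vacuum is due to S. Gubser, I. Mitra, hep-th/0108239, and J. Mourad, A. Sagnotti, arXiv:1612.08566.

11- K. Lee, C. Strickland-Constable, D. Waldram: "Spheres, generalised parallelisability and consistent truncations", arXiv:1401.3360.

12- M. Cvetič, G. Gibbons, H. Lü, C. Pope: "Consistent Group and Coset Reductions of the Bosonic String", hep-th/0306043.

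13- O. Hohm: hep-th/0611347. C. Eloy, O. Hohm, C. Lavino, H. Samtleben, Y. Simon: arXiv:2607.24914.

14- S. Raucci, A. Tomasiello: "AdS vacua of non-supersymmetric strings", arXiv:2510.01324.

15- M. Duff, B. Nilsson, C. Pope, N. Warner: Phys. Lett. **B 149** (1984) 90. P. Hoxha, R. Martinez-Acosta, C. Pope: hep-th/0005172.
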